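# A short proof of the $n/\log n$ threshold for Gaussian many-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravi and Koch determined the capacity per unit-energy of a Gaussian channel shared by $k_n$ users at blocklength $n$. It equals the single-user value if $k_n=o(n/\log n)$, and it is zero if $k_n=\omega(n/\log n)$. We give a short elementary proof. The hard step of the converse becomes an application of Cauchy–Schwarz, and achievability needs only a greedy packing and a union bound. The same argument covers every sequence $k_n$. We also derive their formula for orthogonal codebooks without sphere packing or list decoding.

## 1. Model and results

Logarithms are natural and the noise has variance 1. To recover the units of [1], where the variance is $N_0/2$, multiply every rate below by $2(\log e)/N_0$. Thus our value $1/2$ is the single-user capacity per unit-energy $(\log e)/N_0$.

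A *code* of blocklength $n$ gives each of $k=k_n$ users $M$ codewords $x_i(1),\dots,x_i(M)\in\mathbb R^n$, with $\|x_i(j)\|^2\le E$. The message vector $W$ is uniform on $[M]^k$. The receiver sees
$$Y=s_W+Z,\qquad s_w=\sum_{i=1}^k x_i(w_i),$$
where $Z\sim\mathcal N(0,I_n)$ is independent of $W$, and it applies a decoder $g$. The error probability and the rate per unit-energy are
$$\varepsilon=\mathbb P(g(Y)\ne W),\qquad R=\frac{\ln M}{E}.$$
We suppress the dependence on $n$.

A rate $r$ is *achievable* if some sequence of codes has $\varepsilon\to0$ and $\liminf R\ge r$. By diagonalization, this is equivalent to [1, Definition 2]. The supremum of achievable rates is $\dot C$.

We write $\dot C_\perp$ for the same supremum over *orthogonal codes*, in which all $kM$ codewords are pairwise orthogonal. In the language of [1], these combine an orthogonal access scheme with orthogonal codebooks.

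Let $f(x)=\ln(1+x)/(2x)$. This function decreases continuously and strictly from $f(0)=1/2$ to $f(\infty)=0$.

**Theorem 1.** *Let $\lambda=\limsup_n (k_n\ln n)/n\in[0,\infty]$. For every $\delta\in(0,1)$,*
$$\frac12\left(\frac{1-\delta}{1+\sqrt{8\lambda}/\delta}\right)^2\le\dot C\le f(\lambda/4),$$
*and the lower bound is achieved by time division. Consequently:*

1. *If $k_n=o(n/\log n)$, then $\dot C=1/2$, and time division achieves every smaller rate.*
2. *If $\lambda=\infty$, and in particular if $k_n=\omega(n/\log n)$, then $\dot C=0$.*
3. *In every other case, $0<\dot C<1/2$.*

Part 1 follows from the displayed bounds by letting $\delta\downarrow0$. Parts 2 and 3 are immediate from them.

**Theorem 2.** *If $\ln k_n/\ln n\to c\in[0,1)$, then $\dot C_\perp=F(c)$, where*
$$F(c)=\begin{cases}\dfrac12\Bigl(1+\sqrt{c/(1-c)}\Bigr)^{-2},&0\le c\le1/2,\\[2mm] (1-c)/4,&1/2\le c\le1.\end{cases}$$

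## 2. Previous work and what is new

Verdú [3] treated one and two users. Chen, Chen and Guo [4] introduced the many-access model. Parts 1 and 2 of Theorem 1 are the main result of Ravi and Koch [1, Theorems 1 and 2]. They also proved Theorem 2 for $c=0$ and for $k_n=\Theta(n^c)$ [1, Theorem 3]. Their journal version [2] follows the same plan and adds part 3 for $k_n=\Theta(n/\log n)$. These are the only complete proofs I know of.

The crux of the converse is that reliable decoding forces $E=\Omega(\log k)$. For $M=2$, such a bound was given by Polyanskiy [5], as noted in [2]. As I recall it, his argument has a genie reveal the message vector up to Hamming distance one. It then applies Fano's inequality and a capacity bound to the resulting auxiliary channel.

**The contribution here is the proof.** I keep the standard sum-rate bound and the use of time division from [1], and replace the other steps as follows.

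| Step | In [1] | Here |
|---|---|---|
| $E=\Omega(\log k)$ | A maximal distance-3 code, a partition of $[M]^k$ around it, divergence estimates, Birgé's inequality | Cauchy–Schwarz (Lemma 1) |
| $E\to\infty$ | A genie and the Polyanskiy–Poor–Verdú converse | The same lemma |
| Achievability | Gallager's power-constrained random-coding exponent and a tuned energy sequence | A greedy packing and a union bound |
| Orthogonal codes | Gallager's $\rho$-bound, sphere packing, expurgation, a minimum-distance bound, list decoding, Hadamard matrices, the straight-line bound | Direct Gaussian tail estimates (Lemma 3) |

The main new step is Lemma 1. The idea of comparing nearby message vectors is already in [1] and [5]. Lemma 1 does this for every $M$ without a partition, a genie or any information measure. At fixed $E$ and $M$, it bounds the success probability by $O(k^{-1/2})$, where the argument in [1] gives $O(1/\log k)$.

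The tools are classical. Inequality (1) is the usual $\chi^2$ change of measure, and the packing is Gilbert's argument [6]. Lemma 3 is a compact form of the classical estimates for orthogonal signals [7, §8.2]. Its truncation is the one used for Derrida's generalized random energy model [8].

The proof of Theorem 1 quotes three textbook facts (see [9] for the first two).

- **Fano's inequality.** If $W$ is uniform on $N$ values and is guessed from $Y$ with error probability $\varepsilon$, then $(1-\varepsilon)\ln N\le\ln2+I(W;Y)$.
- **Maximum entropy.** If the variances of the coordinates of $Y\in\mathbb R^n$ sum to at most $v$, then $h(Y)\le\frac n2\ln(2\pi e v/n)$.
- **The Chernoff bound.** If $S$ is standard Gaussian, or is a sum of $m$ independent uniform signs divided by $\sqrt m$, then $\mathbb P(S\ge x)\le e^{-x^2/2}$ for $x\ge0$.

## 3. Proof of Theorem 1

### 3.1 The upper bound

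**Lemma 1.** *Every code satisfies $\ \varepsilon\ge k(M-1)\,e^{-4E}\,(1-\varepsilon)^2$.*

*Proof.* The density $\varphi$ of $Z$ satisfies $\varphi(z)^2=e^{\|d\|^2}\varphi(z-d)\varphi(z+d)$. By Cauchy–Schwarz, for every measurable set $B$ and every vector $d$,
$$\mathbb P(Z\in B)^2=e^{\|d\|^2}\Bigl(\int_B\sqrt{\varphi(z-d)\varphi(z+d)}\,dz\Bigr)^2\le e^{\|d\|^2}\,\mathbb P(Z+d\in B).\tag{1}$$

Let $p(v|w)$ be the probability of decoding $v$ when $w$ is sent. Write $w\sim v$ if $w$ and $v$ differ in exactly one coordinate. In that case $\|s_w-s_v\|^2\le4E$. So (1), with $B=\{z:g(s_v+z)=v\}$ and $d=s_w-s_v$, gives $p(v|w)\ge e^{-4E}p(v|v)^2$.

Each $v$ has $k(M-1)$ such neighbours, and the average of $p(v|v)$ is $1-\varepsilon$. Hence
$$\varepsilon\ge\frac1{M^k}\sum_v\sum_{w\sim v}p(v|w)\ge k(M-1)e^{-4E}\,\frac1{M^k}\sum_v p(v|v)^2\ge k(M-1)e^{-4E}(1-\varepsilon)^2.\qquad\square$$

Take a sequence of codes with $\varepsilon\to0$ and $\liminf R>0$. Then $M\ge2$ for large $n$, so Lemma 1 gives
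$$4E-\ln k\to\infty.\tag{2}$$

The users are independent, so the variances of the coordinates of $Y$ sum to at most $n+kE$. Thus $I(W;Y)=h(Y)-h(Z)\le\frac n2\ln(1+kE/n)$. Fano's inequality, divided by $kE$, becomes
$$(1-\varepsilon)R\le\frac{\ln2}{kE}+f\Bigl(\frac{kE}{n}\Bigr).\tag{3}$$

By (2), the first term on the right tends to zero. Since $f\le 1/2$, this settles the case $\lambda=0$.

If $\lambda>0$, pass to a subsequence along which $(k\ln n)/n\to\lambda$. Along it $\ln k\ge(1-o(1))\ln n$, so (2) gives $\liminf kE/n\ge\lambda/4$. Now (3) gives $\liminf R\le f(\lambda/4)$. $\blacksquare$

### 3.2 The lower bound

We may assume $\lambda<\infty$. Give each user its own block of $m=\lfloor n/k\rfloor$ coordinates. Then $k/n\to0$ and $\limsup(\ln n)/m=\lambda$.

**Lemma 2.** *There are $M\ge e^{\delta^2m/2}$ unit vectors $u_1,\dots,u_M\in\mathbb R^m$ with pairwise inner products at most $\delta$.*

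*Proof.* Take a maximal subset of the cube $\{\pm m^{-1/2}\}^m$ with pairwise inner products at most $\delta$. By maximality, every point of the cube has inner product greater than $\delta$ with some chosen vector. By the Chernoff bound, each chosen vector accounts for at most a fraction $e^{-\delta^2m/2}$ of the cube. $\square$

Set
$$a=\sqrt{2\ln n},\qquad b=a+\sqrt{2\ln M},\qquad \sqrt E=\frac{a+b}{1-\delta}.$$
A user with message $j$ sends $\sqrt E\,u_j$ in its block. The receiver sees $y=\sqrt E\,u_j+z$ there, and outputs an index $l$ that maximizes $\langle y,u_l\rangle$.

For $l\neq j$,
$$\langle y,u_j\rangle-\langle y,u_l\rangle\ge a+b+\langle z,u_j\rangle-\langle z,u_l\rangle.$$
An error therefore requires $\langle z,u_j\rangle\le-a$, or $\langle z,u_l\rangle\ge b$ for some $l$. Since $b^2\ge a^2+2\ln M$, the union bound gives
$$\varepsilon\le k\bigl(e^{-a^2/2}+Me^{-b^2/2}\bigr)\le\frac{2k}{n}\to0.$$
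Finally, $2\ln M\ge\delta^2m$, so
$$R=\frac12\left(\frac{1-\delta}{1+2a/\sqrt{2\ln M}}\right)^2\ge\frac12\left(\frac{1-\delta}{1+\delta^{-1}\sqrt{8(\ln n)/m}}\right)^2.$$
Taking the lower limit completes the proof of Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

### 4.1 Pulse-position codes

The *pulse-position code* uses the codewords $\sqrt E\,e_{ij}$, where the $e_{ij}$ form the standard basis of $\mathbb R^{kM}$. Its optimal (maximum-likelihood) decoder picks the largest coordinate in each user's block. Its error probability is therefore $1-(1-p)^k$, where
$$p=\mathbb P\bigl(U+V_l\ge\sqrt E\ \text{ for some } l\le M-1\bigr)$$
and $U,V_1,\dots,V_{M-1}$ are independent standard Gaussians.

No orthogonal code with the same $k$, $M$ and $E$ has smaller error probability. To see this, let $A$ be the $n\times kM$ matrix with columns $x_i(j)/\sqrt E$. The columns are orthogonal and have norm at most 1, so $AA^{\mathsf T}\preceq I$. From the pulse-position output $Y'$, a receiver can form $AY'$ and add independent $\mathcal N(0,I-AA^{\mathsf T})$ noise. Given $W$, the result has exactly the law of $s_W+Z$, so the receiver can then apply the other code's decoder.

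Write $Q(x)=\mathbb P(U\ge x)$.

**Lemma 3.** *If $0<a\le b$ and $\sqrt E=a+b$, then*
$$\tfrac12\min\{Q(a),\,(M-1)Q(a)Q(b)\}\le p\le e^{-a^2/2}+Me^{-(a^2+b^2)/2}.$$
*When $a=b$, the term $e^{-a^2/2}$ can be omitted.*

*Proof.* An error occurs if $U\ge a$ and some $V_l\ge b$. Hence $p\ge Q(a)\bigl(1-e^{-(M-1)Q(b)}\bigr)$. The lower bound follows from $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$.

For the upper bound, discard the event $U>a$, which has probability at most $e^{-a^2/2}$. If $U\le a$ and $U+V_l\ge a+b$, then
$$aU+bV_l=b(U+V_l)-(b-a)U\ge a^2+b^2.$$
Since $aU+bV_l\sim\mathcal N(0,a^2+b^2)$, this has probability at most $e^{-(a^2+b^2)/2}$ for each $l$. When $a=b$, the condition $U\le a$ is not needed. $\square$

The function $F$ is continuous and decreasing on $[0,1]$, and it can be written as
$$F(t)=\frac{1-t}{2\bigl(\sqrt\alpha+\sqrt{1-\alpha}\bigr)^2},\qquad\alpha=\min\{t,1/2\}.\tag{4}$$

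### 4.2 Achievability

Use the pulse-position code with $M=\lfloor n/k\rfloor=n^{1-c+o(1)}$, which fits in $\mathbb R^n$. Put $\alpha=\min\{c,1/2\}$, fix $\eta>0$, and take
$$a^2=2(\alpha+\eta)\ln n,\qquad b^2=2(1-\alpha+\eta)\ln n,\qquad\sqrt E=a+b.$$
By Lemma 3,
$$\varepsilon\le kp\le kn^{-\alpha-\eta}+n^{-2\eta}.$$
If $c<1/2$, the first term is $n^{-\eta+o(1)}$. If $c\ge1/2$, then $a=b$ and the first term can be omitted. In both cases $\varepsilon\to0$. By (4), the limiting rate tends to $F(c)$ as $\eta\downarrow0$.

### 4.3 Converse

Theorem 1 gives $\dot C_\perp\le1/2=F(0)$, so assume $c>0$. Take a sequence of orthogonal codes with $\varepsilon\to0$ and $M\ge2$.

At most $n$ codewords are nonzero, so some user has at most $n/k+1$ distinct codewords. That user's message is decoded correctly with probability at most $(n/k+1)/M$. Hence $kM=O(n)$. With
$$L=\ln(kM),\qquad t=\frac{\ln k}{L},$$
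we obtain $L\to\infty$ and $\liminf t\ge c$.

Fix $\theta\in(0,1)$ and put
$$\alpha=\min\{t,1/2\},\qquad a^2=2\theta\alpha L,\qquad b^2=2\theta(1-\alpha)L.$$
Integrating the Gaussian density over $[x,x+1]$ gives $Q(x)\ge(2\pi)^{-1/2}e^{-(x+1)^2/2}$ for $x\ge0$. Therefore
$$kQ(a)\ge e^{(1-\theta)tL-O(\sqrt L)}\to\infty,\qquad k(M-1)Q(a)Q(b)\ge e^{(1-\theta)L-O(\sqrt L)}\to\infty.$$

Suppose that $\sqrt E\le a+b$ along a subsequence. Since $p$ is decreasing in $E$, Lemma 3 gives $kp\to\infty$ along it. By §4.1, $1-\varepsilon\le(1-p)^k\to0$, which is a contradiction.

So $\sqrt E>a+b$ for all large $n$, and (4) gives
$$R=\frac{(1-t)L}{E}\le\frac{F(t)}{\theta}.$$
Thus $\limsup R\le F(c)/\theta$. Letting $\theta\uparrow1$ completes the proof. $\blacksquare$
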